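\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem*{thmSN}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\cO{\mathcal O}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Jacobians of curves with automorphisms]
{A short proof of the characterization of Jacobians of curves with
automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schottky problem, automorphisms of curves, theta functions,
multicomponent KP hierarchy}
\subjclass[2020]{Primary: 14H42, 14H37; Secondary: 37K10, 14K25}

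\begin{abstract}
G\'omez, Mu\~noz, Plaza, Recillas and Rodr\'{\i}guez characterized the
Jacobians of curves with a non-trivial automorphism by two families of
bilinear identities for the theta function. A direct proof is given
here, using only the classical theory of curves and theta functions.
The curve, its Abel map and the automorphism are read off from three
of the identities. Two conventions in the original formulas need
correction, and both corrections are shown to be forced.
\end{abstract}

\maketitle

\section{Introduction}

The Schottky problem asks which principally polarized abelian
varieties (p.p.a.v.) are Jacobians. One answer is that the theta
function must solve the KP hierarchy. Mulase (\cite{M}) and Shiota
(\cite{Sh}, Theorem~6) obtained it by studying finite dimensional
orbits of the KP flows. Arbarello and De Concini (\cite{AD}) obtained
it from Welters' criterion on flexes of the Kummer variety (\cite{W}).
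Deeper theorems require only the first equation of the hierarchy
(\cite{Sh}) or a single trisecant (\cite{K2}); see \cite{ACP} for an
algebro-geometric approach, and the introduction of \cite{GS} for its
recent completion.

For curves with automorphisms, a characterization by the
multicomponent hierarchy was given by G\'omez, Mu\~noz, Plaza,
Recillas and Rodr\'{\i}guez (\cite{GMPRR}). Their proof passes through
moduli schemes inside the Sato Grassmannian, the orbit theorems of
\cite{M} and \cite{GMP}, and compactified Jacobians of singular
curves. Krichever (\cite{K3}) later treated involutions with a fixed
point, using finitely many equations. The purpose of this paper is to
give an elementary proof of the theorem of \cite{GMPRR}.

Let $\theta$ be the Riemann theta function of
$X_\Omega=\C^g/(\Z^g+\Omega\Z^g)$, and let $t=(t^{(1)},\dots,t^{(p)})$
consist of $p$ infinite blocks of variables. Given $g\times\infty$
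matrices $A^{(j)}$ and a quadratic form $Q(t)$, put
$$
\tau(\xi,t)=e^{Q(t)}\,
\theta\big(\xi+A^{(1)}t^{(1)}+\dots+A^{(p)}t^{(p)}\big).
$$
A \emph{$\tau$-matrix at $\xi\in\C^g$} is a $p\times p$ matrix of
formal power series $\tau_{uv}(\xi,t)$ in $t$ whose diagonal entries
equal $\tau(\xi,t)$. It determines Baker--Akhiezer (BA) functions
$\psi^{(j)}_{u,\xi}$ and $\psi^{*(j)}_{u,\xi}$
(Definition~\ref{def:BA}). Block indices are taken modulo $p$, and
$\sigma^*t=(t^{(p)},t^{(1)},\dots,t^{(p-1)})$.

\begin{thmSN}[Characterization]
For an irreducible p.p.a.v.\ $X_\Omega$ of dimension $g>1$, conditions
{\rm(1)} and {\rm(2)} are equivalent.
\begin{enumerate}
\item As a p.p.a.v., $X_\Omega$ is the Jacobian of a smooth irreducible
projective curve of genus $g$ having a non-trivial automorphism.
\item There are a prime $p$, $g\times\infty$ matrices
$A^{(1)},\dots,A^{(p)}$ of rank $g$, a quadratic form $Q$, and
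$\tau$-matrices at points $\xi_0,\xi_1\in\C^g$, such that for all
$u,v$
\begin{align}
\res\sum_{j=1}^p z^{-\delta_{ju}-\delta_{jv}}\,
\psi^{(j)}_{u,\xi_0}(z,t)\,\psi^{*(j)}_{v,\xi_0}(z,s)\,dz&=0,
\tag{a}\label{eq:a}\\
\res\sum_{j=1}^p z^{-\delta_{ju}-\delta_{jv}}\,
\psi^{(j+1)}_{v+1,\xi_0}(z,\sigma^*t)\,\psi^{*(j)}_{u,\xi_1}(z,s)\,dz&=0.
\tag{b}\label{eq:b}
\end{align}
\end{enumerate}
\end{thmSN}

This statement corrects two conventions of \cite{GMPRR}. There
$Q=\sum Q^{(j)}$, and $Q^{(j)}$ is written as a form in $t^{(j)}$
alone; here terms that mix the blocks are allowed. Also, the
off-diagonal adjoint BA functions carry a minus sign here. Both
features are standard for theta solutions of the multicomponent
hierarchy (\cite{KZ}). If either is omitted, \eqref{eq:a} has no
solutions at all (Remark~\ref{rem:forced}), so $(1)\Rightarrow(2)$
fails for the formulas as printed. Our proof of $(2)\Rightarrow(1)$ is
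valid with or without the corrections.

The off-diagonal $\tau_{uv}$ are specified in \cite{GMPRR} through the
Grassmannian, as the functions $\tau_{U_{uv}}$ attached to a point $U$
with $\tau_U=\tau(\xi,\cdot)$. Nothing is lost by counting them among
the data. We prove $(2)\Rightarrow(1)$ for arbitrary off-diagonal
entries. For $(1)\Rightarrow(2)$ we give explicit $\tau$-matrices at
$\xi_0$ and $\xi_1$ that both solve the hierarchy \eqref{eq:a}, which
is the condition for coming from a point $U$.

The proof of $(2)\Rightarrow(1)$ occupies \S\S\ref{sec:jac}
and~\ref{sec:aut}. As in \cite{M,Sh}, the flows that do not move the
argument of $\theta$ give the ring of a curve $C$. From there we
proceed differently, by multiplying BA functions so that their
exponential factors cancel. A product of three of them gives the
Lefschetz embedding, and hence a morphism $C\to X_\Omega$. A product
of two is a differential on $C$, and this bounds the degree of the
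morphism by $g$. It follows that $X_\Omega=J(C)$. Finally, one
derivative of \eqref{eq:a} along the second block re-expands the
functions on $C$ at a second point, and \eqref{eq:b} shows that this
re-expansion is an automorphism. No Grassmannians, pseudo-differential
operators, generalized Jacobians or trisecant criteria are needed, nor
is Torelli's theorem. The converse, in \S\ref{sec:tau}, is an
application of the residue theorem.

\section{Preliminary results}

\subsection{Baker--Akhiezer functions}

Let $T_j$ be the vector space with basis $e^{(j)}_1,e^{(j)}_2,\dots$
and coordinates $t^{(j)}_n$, and let $T=T_1\oplus\dots\oplus T_p$. The
matrices $A^{(j)}$ form a linear map $A\colon T\to\C^g$ that is
surjective on each $T_j$. We write $Q(t,s)$ for the symmetric bilinear
form with $Q(t,t)=Q(t)$, and set
$$
[z]_j=\sum_{n\ge1}\frac{z^n}{n}e^{(j)}_n,\qquad a_j(z)=A[z]_j,\qquad
f^j_t(z)=\sum_{n\ge1}t^{(j)}_nz^{-n}-2Q(t,[z]_j).
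$$
Functions of $t$ and $s$ are formal power series. Their
\emph{coefficients} are those of the monomials in $t$ and $s$, and
usually lie in $\C((z))$. Linear maps, such as the residue at $z=0$,
act on each coefficient. The phrase ``for $t\in T_j$'' means that the
other blocks are set to zero.

\begin{defn}\label{def:BA}
The BA functions of a $\tau$-matrix at $\xi$ are
\begin{align*}
\psi^{(j)}_{u,\xi}(z,t)&=\exp\Big(-\sum_{n}t^{(j)}_nz^{-n}\Big)
\frac{\tau_{uj}(\xi,t+[z]_j)}{\tau(\xi,t)},\\
\psi^{*(j)}_{u,\xi}(z,s)&=\epsilon_{ju}\exp\Big(\sum_{n}s^{(j)}_nz^{-n}\Big)
\frac{\tau_{ju}(\xi,s-[z]_j)}{\tau(\xi,s)},
\end{align*}
where $\epsilon_{uu}=1$ and $\epsilon_{ju}=-1$ for $j\ne u$.
\end{defn}

The denominators are non-zero series independent of $z$ and $j$. We
read \eqref{eq:a} and \eqref{eq:b} with denominators cleared, so
$\theta(\xi)=0$ is permitted. Multiplying the BA functions with $u=j$
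by $z^{-1}\theta(\xi+At)$ and $z^{-1}\theta(\xi+As)$ respectively gives
\begin{equation}\label{eq:phi}
\begin{aligned}
\varphi_{j,\xi}(t)&=z^{-1}e^{Q([z]_j)-f^j_t(z)}\,\theta(\xi+At+a_j(z)),\\
\varphi^*_{j,\xi}(s)&=z^{-1}e^{Q([z]_j)+f^j_s(z)}\,\theta(\xi+As-a_j(z)).
\end{aligned}
\end{equation}
Their derivatives along a vector $y\in\Ker A$ are
\begin{equation}\label{eq:eigen}
\partial_y\varphi_{j,\xi}=-f^j_y\,\varphi_{j,\xi},\qquad
\partial_y\varphi^*_{j,\xi}=f^j_y\,\varphi^*_{j,\xi}.
\end{equation}

Let $S_j\subset\C((z))$ be the $\C$-algebra generated by the $f^j_y$
with $y\in T_j\cap\Ker A$, and let $K_j$ be its field of fractions.
The subspace $T_j\cap\Ker A$ has codimension $g$ in $T_j$, and the
principal part of $f^j_y$ is $\sum y^{(j)}_nz^{-n}$. Hence \emph{all
positive integers, with at most $g$ exceptions, are pole orders of
elements of $S_j$.}

Let $W_{j,\xi}$ and $W^*_{j,\xi}$ be the subspaces of $\C((z))$ spanned
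by the coefficients of $\varphi_{j,\xi}(t)$ and of
$\varphi^*_{j,\xi}(s)$ for $t,s\in T_j$. They are non-zero because
$A(T_j)=\C^g$. By \eqref{eq:eigen} they are $S_j$-modules.

\subsection{Curves and theta functions}

Curves are smooth, irreducible and projective, and $\Theta$ is the
divisor of $\theta$. We use the following textbook facts
(\cite{BL,GH}).

\begin{enumerate}
\item[(F1)] (Lefschetz.) The functions
$\zeta\mapsto\theta(\zeta+b)\theta(\zeta+b')\theta(\zeta-b-b')$, for
$b,b'\in\C^g$, span $H^0(X_\Omega,\cO(3\Theta))$, and $3\Theta$ is very
ample. (Their span is stable under the theta group, which acts
irreducibly; see \cite{BL}, \S4.5 and \S6.4.)
\item[(F2)] (Gap theorem and Serre duality.) Let $z$ be a formal
parameter at a point $x$ of a curve $C$. The genus of $C$ is the number
of positive integers that are not pole orders of elements of
$\cO(C-x)$. If $\eta\in\C((z))dz$ satisfies $\res f\eta=0$ for all
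$f\in\cO(C-x)$, then $\eta\in H^0(C-x,\Omega^1_C)$.
\item[(F3)] If $\omega_1,\dots,\omega_g$ is a basis of
$H^0(C,\Omega^1_C)$, orthonormal for
$\frac i2\int_C\omega\wedge\bar\omega'$, then the polarization of
$J(C)$ is represented by the invariant form
$\frac i2\sum\omega_k\wedge\bar\omega_k$. Every principal polarization
in dimension $g$ has top self-intersection $g!$.
\item[(F4)] The function field of a non-hyperelliptic curve of genus
$g>1$ is generated by quotients of holomorphic differentials.
\end{enumerate}

The next lemma is a form of the usual construction of the spectral
curve (compare \cite{K1} and \cite{SW}, \S6).

\begin{lem}\label{lem:curve}
Let $S\subset\C((z))$ be a subalgebra containing an element of order
$-n$ for every large $n$, and let $K$ be its field of fractions. Let
$W\subset\C((z))$ be a non-zero $S$-module with $\res(W\eta)=0$ for
some non-zero $\eta\in\C((z))dz$. Then:
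\begin{enumerate}
\item $W\subset Kw$ for every non-zero $w\in W$;
\item $K$ is the function field of a curve $C$, expanded in a formal
parameter $z$ at a point $x$, and $S\subset\cO(C-x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The orders of the non-zero elements of $W$ are bounded above, since
otherwise some $fw\eta$ with $f\in S$ and $w\in W$ would have order
exactly $-1$. For $w\ne0$, the subspace $Sw$ contains elements of all
sufficiently negative orders, so $W/Sw$ is finite dimensional. As $S$
is infinite dimensional, every element of $W$ is multiplied into $Sw$
by a non-zero element of $S$. This proves (1).

No non-zero $f\in S$ has positive order, because all $f^kw$ lie in $W$.
Thus a non-constant $f\in S$ has a pole, say of order $n$. In each
class of orders modulo $n$, choose an element of $S$ of largest order.
Cancelling leading terms shows that these $n$ elements are a basis of
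$S$ over $\C[f]$. Hence $[K:\C(f)]=n$, and $K$ is the function field of
a curve $C$. The order in $z$ maps $K^*$ onto $\Z$, so it is the
valuation of a point $x$, with completion $\C((z))$. Since $f$ has
degree $n$ and a pole of order $n$ at $x$, it has no other pole.
\end{proof}

\section{$\tau$-functions of curves with an automorphism}\label{sec:tau}

In this section we construct the data in condition (2). Let $C$ be a
curve with $J(C)\simeq X_\Omega$. Choose a symplectic homology basis
with period matrix $\Omega$, and let $\omega$ be the column of
normalized holomorphic differentials. We need three properties of the
prime form $E(x,y)$, a holomorphic form of weight $-\frac12$ in each
variable on the universal cover $\widetilde C$ (\cite{F}, Chapter~II).
\begin{enumerate}
\item[(E1)] $E$ is antisymmetric and vanishes only where $x$ and $y$
have the same image in $C$. In a local coordinate, $E(x,y)/(x-y)$
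equals $1$ on the diagonal.
\item[(E2)] Moving $x$ along a cycle with period $n+\Omega m$
multiplies $E(x,y)$ by
$\pm\exp(-\pi i\,m\cdot\Omega m-2\pi i\,m\cdot\int_y^x\omega)$. Apart
from the sign, which is independent of $x$ and $y$, this is the
multiplier of $\theta(\int_y^x\omega)$.
\item[(E3)] If $\kappa\in\C^g$ lies over a smooth point of $\Theta$,
then $d_xd_y\log E(x,y)=d_xd_y\log\theta(\kappa+\int_y^x\omega)$. This
form is single valued on $C\times C$.
\end{enumerate}

\subsection{The hierarchy}

The following construction is Krichever's (\cite{K1}); see \cite{KZ}
for the multicomponent case. Take parametrized discs
$z\mapsto x_j(z)$ in $\widetilde C$, $1\le j\le p$, whose centres $x_j$
have distinct images in $C$. Trivialize half-forms on each disc by a
choice of $\sqrt{dz}$. Define $A$ by
$a_j(z)=\int_{x_j}^{x_j(z)}\omega$. Each $A^{(j)}$ has rank $g$,
because a non-zero differential has a non-zero expansion.

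By (E1), $E(x_j(z),x_k(w))/(z-w)^{\delta_{jk}}$ is a unit of
$\C[[z,w]]$. Split its logarithm into a constant, terms in $z$, terms
in $w$, and the rest. By antisymmetry, this defines constants $c_{jk}$,
linear forms $\ell_k$ on $T$ and a symmetric form $Q$ with
\begin{equation}\label{eq:E}
E(x_j(z),x_k(w))=c_{jk}\,(z-w)^{\delta_{jk}}\,
e^{\ell_k([z]_j)+\ell_j([w]_k)+2Q([z]_j,[w]_k)}.
\end{equation}
Property (E1) also gives $c_{jj}=1$, $c_{kj}=\epsilon_{jk}c_{jk}$ and
$\ell_j([z]_j)+Q([z]_j)=0$.

\begin{prop}\label{prop:KP}
For every $\xi\in\C^g$, the identities \eqref{eq:a} hold for the
$\tau$-matrix
$$
\tau_{uj}(\xi,t)=c_{ju}^{-1}\,e^{\ell_j(t)-\ell_u(t)}\,
\tau\Big(\xi+\int_{x_u}^{x_j}\omega,\ t\Big).
$$
\end{prop}

\begin{proof}
Define functions $F_t$ on $\widetilde C$, linear in $t\in T$, by
expanding
$$
F_{[w]_k}(x)=\log\frac{E(x,x_k)}{E(x,x_k(w))}
$$
in powers of $w$. They are meromorphic, with poles only over the marked
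points. By \eqref{eq:E}, $F_t(x_j(z))=f^j_t(z)-\ell_j(t)$. By (E2), a
cycle with period $n+\Omega m$ adds $-2\pi i\,m\cdot At$ to $F_t$. It
therefore multiplies the half-form
$$
\Psi_u(\xi,t)=e^{-F_t(x)}\,
\frac{\theta(\xi+At+\int_{x_u}^x\omega)}{E(x,x_u)}
$$
by $\pm e^{-2\pi i\,m\cdot\xi}$, with a sign independent of $u$. So the
coefficients of $\Psi_u(\xi,t)\Psi_v(-\xi,-s)$ are meromorphic
differentials on $C$, regular away from the marked points.

At $x=x_j(z)$, using $\ell_j([z]_j)+Q([z]_j)=0$ in the second line,
\begin{align*}
\Psi_u(\xi,t)&=c_{ju}^{-1}z^{-\delta_{ju}}
e^{\ell_j(t)-\ell_u([z]_j)-f^j_t(z)}\,
\theta\Big(\xi+At+\int_{x_u}^{x_j(z)}\omega\Big)\\
&=e^{\ell_u(t)}\theta(\xi+At)\cdot z^{-\delta_{ju}}\psi^{(j)}_{u,\xi}(z,t).
\end{align*}
Since $\theta$ is even and $c_{vj}=\epsilon_{jv}c_{jv}$, we have
$\psi^{(j)}_{v,-\xi}(z,-s)=\psi^{*(j)}_{v,\xi}(z,s)$. Hence
\eqref{eq:a} is the residue theorem for
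$\Psi_u(\xi,t)\Psi_v(-\xi,-s)$.
\end{proof}

\subsection{The symmetry}

An automorphism changes $\theta$ by a translation and by the
exponential of a polynomial of degree at most two. A linear term in
that polynomial would spoil \eqref{eq:b}, so we choose $\xi_0$ to
remove it.

\begin{lem}\label{lem:xi}
Let $M\in GL_g(\C)$ induce an automorphism of the p.p.a.v.\ $X_\Omega$.
There are $\xi_0,\xi_1\in\R^g$, a constant $c\ne0$ and a quadratic form
$q$ such that
\begin{equation}\label{eq:M}
\theta(\xi_0+M\zeta)=c\,e^{q(\zeta)}\,\theta(\xi_1+\zeta).
\end{equation}
\end{lem}

\begin{proof}
Put $Y=\im\Omega$. The matrix $M$ preserves $L=\Z^g+\Omega\Z^g$ and
$H(\zeta,\zeta')=\zeta\cdot Y^{-1}\bar\zeta'$. For $\xi\in\R^g$, the
function
$\vartheta_\xi(\zeta)=e^{\frac\pi2\zeta\cdot Y^{-1}\zeta}\theta(\xi+\zeta)$
is, up to a scalar, the only entire solution of
$$
\vartheta(\zeta+\lambda)=\chi_\xi(\lambda)\,
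e^{\pi H(\zeta,\lambda)+\frac\pi2H(\lambda,\lambda)}\,\vartheta(\zeta)
\qquad(\lambda\in L),
$$
where $\chi_\xi(n+\Omega m)=e^{\pi i\,n\cdot m-2\pi i\,m\cdot\xi}$.
Recall that a semicharacter is a map $\chi\colon L\to U(1)$ with
$\chi(\lambda+\mu)=(-1)^{\im H(\lambda,\mu)}\chi(\lambda)\chi(\mu)$.
The $\chi_\xi$ are exactly the semicharacters that are trivial on
$\Z^g$.

The form $\im H$ vanishes on $\Z^g$ and on $M\Z^g$, so $\chi_0$
restricts to a character of each. These characters agree on the
intersection, and hence extend to a character of $L$. Dividing $\chi_0$
by it gives a semicharacter $\chi$ that is trivial on both subgroups.
Then $\chi=\chi_{\xi_0}$ and $\chi\circ M=\chi_{\xi_1}$ for some
$\xi_0,\xi_1$. Uniqueness gives
$\vartheta_{\xi_0}(M\zeta)=c\,\vartheta_{\xi_1}(\zeta)$, which is
\eqref{eq:M}.
\end{proof}

\begin{prop}\label{prop:sym}
Suppose that $C$ has an automorphism $\sigma$ of prime order $p$. Then
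the data of Proposition~\ref{prop:KP}, at a suitable $\xi_0$, and a
$\tau$-matrix at a suitable $\xi_1$ can be chosen so that \eqref{eq:b}
holds and \eqref{eq:a} holds at both points.
\end{prop}

\begin{proof}
Centre the discs on a free orbit, with $\sigma(x_j(z))=x_{j+1}(z)$ in
$C$. Write the pull-back of $\omega$ by $\sigma$ as $M\omega$. Then
$a_{j+1}=Ma_j$, that is, $A\sigma^*t=MAt$. Take $\xi_0,\xi_1,c,q$ from
Lemma~\ref{lem:xi}.

Let $\kappa$ lie over a smooth point of $\Theta$. By \eqref{eq:M}, so
does $\xi_0+M(\kappa-\xi_1)$. Substitute
$\zeta=\kappa-\xi_1+\int_{x_k(w)}^{x_j(z)}\omega$ in \eqref{eq:M} and
apply $\partial_z\partial_w\log$. By (E3) and \eqref{eq:E}, the result
is
$$
\partial_z\partial_w\,Q([z]_{j+1},[w]_{k+1})=
\partial_z\partial_w\big(Q([z]_j,[w]_k)-q(a_j(z),a_k(w))\big).
$$
Thus $Q(\sigma^*t)=Q(t)-q(At)$, and \eqref{eq:M} gives
$\tau(\xi_0,\sigma^*t)=c\,\tau(\xi_1,t)$.

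At $\xi_0$ take the $\tau$-matrix of Proposition~\ref{prop:KP}. By the
last equality, the series $c^{-1}\tau_{u+1,v+1}(\xi_0,\sigma^*t)$ form
a $\tau$-matrix at $\xi_1$. Its BA functions are
$\psi^{(j)}_{u,\xi_1}(z,t)=\psi^{(j+1)}_{u+1,\xi_0}(z,\sigma^*t)$, and
likewise for the adjoints. So \eqref{eq:a} holds at $\xi_1$ as well,
and with $u$ and $v$ interchanged it is \eqref{eq:b}.
\end{proof}

\section{Characterization of Jacobian varieties}\label{sec:jac}

Here only one block of variables is involved. We fix $j$ and $\xi$,
take $t,s\in T_j$, and drop $j$ and $\xi$ from the notation. That the
hierarchy forces $X_\Omega$ to be a Jacobian is the theorem of Mulase
and Shiota. We prove it directly, together with two complements needed
in \S\ref{sec:aut}.

\begin{thm}\label{thm:jac}
Suppose that $\res\varphi(t)\varphi^*(s)\,dz=0$. Then there is a curve
$C$ of genus $g$, with formal parameter $z$ at a point $x$, such that:
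\begin{enumerate}
\item $X_\Omega\simeq J(C)$ as p.p.a.v.;
\item $S=\cO(C-x)$, and the components of $da$ form a basis of
$H^0(C,\Omega^1_C)$;
\item the coefficients of $\varphi(t)\varphi^*(s)\,dz$ span
$H^0(C-x,\Omega^1_C)$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis says that $\res(WW^*dz)=0$. Lemma~\ref{lem:curve} gives
a pointed curve $(C,x)$ with function field $K$ and
$S\subset\cO(C-x)$, and an element $w$ with $W\subset Kw$. We will
twice use the following observation: for an entire map to a finite
dimensional vector space, the Taylor coefficients at any one point span
the same subspace as the values.

\smallskip\noindent\emph{Step 1: the Abel map.}
Since $f_t$ is linear in $t$, formula \eqref{eq:phi} gives
\begin{multline*}
\varphi(t)\varphi(s)\varphi(-t-s)\\
=z^{-3}e^{3Q([z])}\,
\theta(\zeta+At)\,\theta(\zeta+As)\,\theta(\zeta-At-As)
\big|_{\zeta=\xi+a(z)}.
\end{multline*}
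The coefficients of the left side lie in $Kw^3$. As $A$ is surjective,
(F1) shows that $z^{-3}e^{3Q([z])}P(\xi+a(z))\in Kw^3$ for every
$P\in H^0(X_\Omega,\cO(3\Theta))$. So, in the projective embedding by
$3\Theta$, the ratios of the coordinates of the formal arc $\xi+a(z)$
belong to $K$. The arc is therefore the expansion at $x$ of a rational
map, hence of a morphism, from $C$ to $X_\Omega$. Subtracting $\xi$, we
obtain a morphism $\alpha\colon C\to X_\Omega$ with expansion $a(z)$.

The components of $da=\sum_n Ae_n\,z^{n-1}dz$ are the holomorphic
differentials $\alpha^*d\zeta_1,\dots,\alpha^*d\zeta_g$. They are
independent because $A$ has rank $g$, so the genus of $C$ is at least
$g$. On the other hand, $S$ misses at most $g$ pole orders. By (F2) the
genus is $g$, and the rings $S\subset\cO(C-x)$ have the same pole
orders, so they are equal. This proves (2). It also shows that the
homomorphism $\alpha_*\colon J(C)\to X_\Omega$ is an isogeny.

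\smallskip\noindent\emph{Step 2: the degree $d=\deg\alpha^*\cO(\Theta)$
is at most $g$.}
Let $N$ be the span in (3). It is an $S$-module on which the residue
vanishes, so $N\subset H^0(C-x,\Omega^1_C)$ by (F2). For $b\in\C^g$,
consider the section $G_b(\zeta)=\theta(b+\zeta)\theta(b-\zeta)$ of
$\cO(2\Theta)$, and put
$$
\eta_b=z^{-2}e^{2Q([z])}\,G_b(a(z))\,dz.
$$
By \eqref{eq:phi}, $\varphi(t)\varphi^*(t)\,dz=\eta_{\xi+At}$. Hence
every $\eta_b$ lies in $N$. It is thus a global section of
$\Omega^1_C(2x)$, a line bundle of degree $2g$.

Choose $b$ with $\alpha^*G_b\ne0$. Then choose $b'$ such that
$\alpha^*G_{b'}$ is non-zero at $x$ and at the finitely many zeros of
$\alpha^*G_b$. The function
$$
\alpha^*G_{b'}/\alpha^*G_b=\eta_{b'}/\eta_b
$$
has $2d$ poles according to the left side, and at most $2g$ according
to the right side. So $d\le g$. Moreover, if $d=g$, then $\eta_b$ and
$\eta_{b'}$ have no common zero.

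\smallskip\noindent\emph{Step 3: the polarization.}
This step is a case of the Matsusaka--Ran criterion (\cite{Ma,R}); we
include the known argument by eigenvalues (compare \cite{D}). Choose
linear coordinates $\zeta_k$ on $\C^g$ such that the
$\alpha^*d\zeta_k$ are orthonormal and $\Theta$ is represented by
$\frac i2\sum\lambda_k\,d\zeta_k\wedge d\bar\zeta_k$, with
$\lambda_k>0$. Integrating this form over $C$ gives
$\sum\lambda_k=d$. Integrating its $g$-th power over $J(C)$ gives
$\prod\lambda_k=\deg\alpha_*$, by (F3). The inequality of arithmetic
and geometric means yields
$$
1\le\deg\alpha_*=\prod\lambda_k\le(d/g)^g\le1.
$$
So $\alpha_*$ is an isomorphism, every $\lambda_k$ equals $1$, and
$d=g$. By (F3) this proves (1). Finally, the $S$-module $N$ contains
two differentials with no common zero on the affine curve $C-x$, which
proves (3).
\end{proof}

\section{Characterization of Jacobians of curves with non-trivial
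automorphisms}\label{sec:aut}

Assume from now on that $g>1$ and that \eqref{eq:a} holds. Take
$u=v=j$ and $t,s\in T_j$. The summands other than the $j$-th then
contain no negative powers of $z$, so
$\res\varphi_{j,\xi_0}(t)\varphi^*_{j,\xi_0}(s)\,dz=0$. Thus
Theorem~\ref{thm:jac} applies to each block. Let $(C,x)$ be the pointed
curve of the first block, and put $N=H^0(C-x,\Omega^1_C)$.

\begin{lem}\label{lem:field}
If \eqref{eq:b} holds, then $K_1=K_2$ as subfields of $\C((z))$.
\end{lem}

\begin{proof}
Take $u=v=1$ and $t,s\in T_1$ in \eqref{eq:b}. Only the first summand
can have a residue, so $\res(W_{2,\xi_0}W^*_{1,\xi_1}dz)=0$. Choose
non-zero $w\in W_{2,\xi_0}$ and $w^*\in W^*_{1,\xi_1}$. The algebra $B$
generated by $S_1$ and $S_2$ satisfies $\res(Bww^*dz)=0$. Apply
Lemma~\ref{lem:curve}(1) to the element $1\in B$, viewing $B$ as a
module over $S_1$ and then over $S_2$. This gives
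$B\subset K_1\cap K_2$.
\end{proof}

The next result recovers from \eqref{eq:a} the expansions of
differentials and functions at the second marked point.

\begin{prop}\label{prop:rho}
There are a linear map $\Lambda\colon N\to\C[[z]]dz$ and an injective
$\C$-algebra homomorphism $\rho\colon S_1\to\C((z))$ such that
$\Lambda(da_1)=da_2$, component by component, and
\begin{equation}\label{eq:semilinear}
\Lambda(f\eta)=\rho(f)\Lambda(\eta)\qquad(f\in S_1,\ \eta\in N).
\end{equation}
\end{prop}

\begin{proof}
Write $\varphi=\varphi_{1,\xi_0}$ and $\varphi^*=\varphi^*_{1,\xi_0}$.
Identity \eqref{eq:a} for $u=v=1$ reads
$$
\res\Big(\varphi(t)\varphi^*(s)+\sum_{j\ne1}
e^{\sum_n(s^{(j)}_n-t^{(j)}_n)z^{-n}}\beta_j(t)\beta_j^*(s)\Big)dz=0.
$$
Here $\beta_j(t)=e^{-Q(t)}\tau_{1j}(\xi_0,t+[z]_j)$ and
$\beta^*_j(s)=-e^{-Q(s)}\tau_{j1}(\xi_0,s-[z]_j)$. All we use about
these series is that their coefficients lie in $\C[[z]]$.

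Since $A(T_1)=\C^g$, for each $n\ge1$ there is $y_n\in\Ker A$ with
$y_n-e^{(2)}_n\in T_1$. Put $h_n=f^1_{y_n}$. Differentiate the identity
in $s$ along $y_n$, and then take $t,s\in T_1$. In the sum over
$j\ne1$, a negative power of $z$ arises only from the derivative of the
exponential with $j=2$. By \eqref{eq:eigen},
$$
\res h_n\varphi(t)\varphi^*(s)\,dz+\res z^{-n}\beta_2(t)\beta_2^*(s)\,dz=0.
$$
So the map $\Lambda(\eta)=-\sum_{n\ge1}\res(h_n\eta)\,z^{n-1}dz$
satisfies
\begin{equation}\label{eq:Lambda}
\Lambda\big(\varphi(t)\varphi^*(s)\,dz\big)=\beta_2(t)\beta_2^*(s)\,dz
\qquad(t,s\in T_1).
\end{equation}
The principal part of $h_n$ is given by the $T_1$-component of $y_n$.
Therefore $\res(h_n\,da_1)=A(y_n-e^{(2)}_n)=-Ae^{(2)}_n$, that is,
$\Lambda(da_1)=da_2$. In particular $\Lambda$ has rank at least $g$ on
$N$. By Theorem~\ref{thm:jac}(3), the series \eqref{eq:Lambda} is then
non-zero.

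Let $f=f^1_y$, with $y\in T_1\cap\Ker A$, be a generator of $S_1$.
Differentiating \eqref{eq:Lambda} along $y$, once in $s$ and once in
$t$, gives
$$
\Lambda\big(f\varphi(t)\varphi^*(s)\,dz\big)
=\beta_2(t)\,\partial_y\beta_2^*(s)\,dz
=-\partial_y\beta_2(t)\,\beta_2^*(s)\,dz.
$$
Compare the last two expressions at a monomial in $t$ that occurs in
$\beta_2$. This shows that $\partial_y\beta_2^*=\rho(f)\beta_2^*$ for
some $\rho(f)\in\C((z))$. By Theorem~\ref{thm:jac}(3), the relation
\eqref{eq:semilinear} holds for this $f$ and all $\eta\in N$. It passes
to sums and products, and it determines $\rho(f)$ because
$\Lambda\ne0$. So it defines a homomorphism $\rho$ on $S_1$.

If the prime ideal $\Ker\rho$ were non-zero, it would be the ideal
$\mathfrak m$ of a point of $C-x$. Then $\Lambda$ would factor through
the line $N/\mathfrak mN$, although its rank is at least $g>1$.
\end{proof}

We can now conclude.

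\begin{thm}[Characterization]
Conditions {\rm(1)} and {\rm(2)} of the Introduction are equivalent for
every irreducible p.p.a.v.\ $X_\Omega$ of dimension $g>1$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. The automorphism group of a curve of genus $g>1$
is finite. If it is non-trivial, it has an element of prime order, and
Proposition~\ref{prop:sym} applies.

$(2)\Rightarrow(1)$. By Theorem~\ref{thm:jac}, $X_\Omega\simeq J(C)$.
If $C$ is hyperelliptic, it has a non-trivial involution. Suppose that
it is not. Extend $\rho$ to an embedding $K_1\to\C((z))$. By
\eqref{eq:semilinear},
$$
\rho(\eta/\eta')=\Lambda(\eta)/\Lambda(\eta')
\qquad\text{for $\eta,\eta'\in N$ with $\Lambda(\eta')\ne0$.}
$$
By Lemma~\ref{lem:field}, the first two blocks define the same curve.
So the components of $da_1$ and those of $da_2$ are two bases of
$H^0(C,\Omega^1_C)$, and $\Lambda$ maps this space bijectively onto
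itself. By (F4), $\rho(K_1)=K_1$, so $\rho$ defines an automorphism of
$C$.

If $\rho$ were the identity, then $\Lambda(f\eta)=f\Lambda(\eta)$ would
have a pole when $\Lambda(\eta)\ne0$ and $f\in S_1$ has a pole of high
order. This is impossible, since $\Lambda$ takes values in $\C[[z]]dz$.
\end{proof}

\begin{rem}
The proof of $(2)\Rightarrow(1)$ uses only \eqref{eq:a} for $u=v=1$ and
$u=v=2$, and \eqref{eq:b} for $u=v=1$. It works for any integer
$p\ge2$ and does not use the irreducibility of $X_\Omega$.
\end{rem}

\begin{rem}\label{rem:forced}
Proposition~\ref{prop:rho} holds for arbitrary off-diagonal entries and
for either sign of $\epsilon_{ju}$, $j\ne u$. It implies that $\Lambda$
has infinite rank, since $\Lambda(S_1\eta)=\rho(S_1)\Lambda(\eta)$.
This shows that both corrections made in the Introduction are
necessary.

First, suppose that $Q=\sum Q^{(j)}(t^{(j)})$. Then $f^1_y=0$ for
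$y\in T_2$. The vectors $y_n-e^{(2)}_n$ can be chosen in one
$g$-dimensional subspace of $T_1$. The $h_n$ then span a space of
dimension at most $g$, so $\Lambda$ has finite rank, a contradiction.

Second, suppose that all $\epsilon_{ju}$ are replaced by $1$. Then
\eqref{eq:a} with $(u,v)=(1,2)$ and $s=t$ reads $2\tau\,\tau_{12}=0$.
Hence $\beta_2=0$ and $\Lambda=0$, again a contradiction.
\end{rem}

\end{document}
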